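\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and definitions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\hG}{\widehat{G}}

\begin{document}
\title[Rim-compact topological groups]{Rim-compact topological groups are \\ zero-dimensional or locally compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is \emph{rim-compact} if the open sets with compact boundary form a base. Zero-dimensional spaces and locally compact spaces have this property, and Zambakhidze asked whether every rim-compact topological group is of one of these two kinds. Arhangel'skii and van Mill proved this for $\sigma$-compact groups.

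We show that the answer is positive for all Hausdorff topological groups. The same dichotomy is proved for coset spaces $G/H$ with $H$ compact, while it fails for general coset spaces. As a consequence, a group which has a compactification with zero-dimensional remainder is zero-dimensional or locally compact.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Hausdorff space is called \emph{rim-compact} if it has a base consisting of open sets with compact boundary. (Such a base is also known as a \emph{bc-base}.) The notion comes from the theory of compactifications: by classical results of J.~de~Groot and H.~Freudenthal, a separable metrizable space is rim-compact exactly when it has a metrizable compactification whose remainder has dimension at most zero, see \cite{AN}.

There are two trivial reasons for a space to be rim-compact. The basic open sets may have empty boundary, or they may have compact closure. In general these are far from being the only possibilities. For example, $\R^2\setminus\Q^2$ is a homogeneous rim-compact Polish space which is connected and nowhere locally compact.

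L.~G.~Zambakhidze asked whether a topological group can behave in this way, that is, whether every rim-compact group which is not zero-dimensional has to be locally compact. The question is recorded and studied by A.~V.~Arhangel'skii and J.~van~Mill in \cite{AvM}; see \cite{survey} for a survey of the dimension theory of topological groups. They proved in \cite{AvM} that if a rim-compact group $G$ is not locally compact, then $\operatorname{ind}G\le 1$, and that $\operatorname{ind}G=0$ if in addition $G$ is $\sigma$-compact. They also showed that $\operatorname{ind}X\le 0$ whenever the free topological group of a Tychonoff space $X$ is rim-compact. To our knowledge the question itself has remained open.

We answer it in the affirmative, with no assumption of commutativity, metrizability, separability or completeness.

\begin{thmmain}
A Hausdorff topological group is rim-compact if and only if it is zero-dimensional or locally compact.
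\end{thmmain}

In Section~\ref{s1} we show how to produce clopen sets from a set with compact boundary and a small translate of it (Lemma~\ref{shell}). This is the main new step.

In Section~\ref{s2} we prove the dichotomy, in the more general setting of coset spaces $G/H$ where $H$ is a compact subgroup (Theorem~\ref{coset}).

Section~\ref{s3} contains applications to remainders and to groups with a base of sets with finite boundary. There we also explain why the hypotheses cannot be relaxed in several natural ways.

\begin{notation}
All spaces and groups are Hausdorff. A space is \emph{zero-dimensional} if its clopen sets form a base. We write $\partial A$ for the boundary of $A$, $A\sd B$ for the symmetric difference, and $e$ for the identity element. Since $\partial A$ is the set of points near which the indicator function $\mathbf 1_A$ is not constant, both $\partial(A\cup B)$ and $\partial(A\sd B)$ are closed subsets of $\partial A\cup\partial B$.

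We use the following standard facts about a topological group $G$, see \cite[Sections 1.4, 1.5, 3.6 and 3.7]{AT}.
\begin{itemize}
\item[(F1)] If $L$ is a compact subset of an open set $O\subset G$, then $LV\subset O$ for some neighbourhood $V$ of $e$.
\item[(F2)] If $H$ is a compact subgroup, then the quotient map $\pi:G\to G/H$, $\pi(x)=xH$, is continuous, open and closed, and preimages of compact sets are compact.
\item[(F3)] The group $G$ is a dense topological subgroup of its Ra\u{\i}kov completion $\hG$. A set $S\subset G$ is called \emph{precompact} if for every neighbourhood $V$ of $e$ there is a finite set $F\subset G$ with $S\subset VF$ and $S\subset FV$. The closure in $\hG$ of a precompact set is compact.
\end{itemize}
\end{notation}

\section{Clopen sets from sets with compact boundary}\label{s1}

The first lemma says that the symmetric difference of a set and its small translate becomes clopen once a suitable neighbourhood of the boundary is removed.

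\begin{lemma}\label{shell}
Let $G$ be a topological group and let $A,N\subset G$ be sets with compact boundary. Assume that $N$ is open and $\partial A\subset N$. Then there is a neighbourhood $V$ of $e$ such that
$$(A\sd At)\setminus N$$
is clopen in $G$ for every $t\in V$.
\end{lemma}

\begin{proof}
As $N$ is open, $\partial N$ is disjoint from $N$, hence from $\partial A$. Therefore $\partial N$ is the union of the two compact sets
$$L_1=\partial N\cap\operatorname{int}A \quad\text{and}\quad L_0=\partial N\setminus\overline A.$$
By (F1) there is a symmetric open neighbourhood $V$ of $e$ such that
$$L_1V^2\subset\operatorname{int}A,\qquad L_0V^2\subset G\setminus\overline A,\qquad (\partial A)V\subset N.$$
Fix $t\in V$ and let $D=A\sd At$. If $x\in(\partial N)V$, then by the first two inclusions either both or neither of $x$ and $xt^{-1}$ belong to $A$. Thus
\begin{equation}\label{e1}
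D\cap(\partial N)V=\emptyset.
\end{equation}
The third inclusion gives
\begin{equation}\label{e2}
\partial D\subset\partial A\cup(\partial A)t\subset N.
\end{equation}

The open sets $N$, $(\partial N)V$ and $G\setminus\overline N$ cover $G$. The function $\mathbf 1_{D\setminus N}$ vanishes on the first one, and by \eqref{e1} it vanishes on the second one. On the third one it agrees with $\mathbf 1_D$, which is locally constant there by \eqref{e2}. So $\mathbf 1_{D\setminus N}$ is locally constant on $G$.
\end{proof}

For the rest of this section let $H$ be a compact subgroup of $G$ such that $G/H$ is rim-compact. A reader interested only in Theorem~\ref{main} may take $H=\{e\}$. The next lemma supplies the sets $N$ needed above.

\begin{lemma}\label{nbhd}
Let $L\subset G$ be compact with $LH=L$, and let $O\supset L$ be open. Then there is an open set $N$ with compact boundary such that $NH=N$ and $L\subset N\subset O$.
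\end{lemma}

\begin{proof}
The set $O'=(G/H)\setminus\pi(G\setminus O)$ is open by (F2). It contains the compact set $\pi(L)$, because $LH=L$. Cover $\pi(L)$ by finitely many open subsets of $O'$ with compact boundary, let $B$ be their union, and put $N=\pi^{-1}(B)$. Then $NH=N$ and $L\subset N\subset O$. The boundary of $N$ is a closed subset of $\pi^{-1}(\partial B)$, which is compact by (F2).
\end{proof}

It is well known that a rim-compact space in which clopen sets separate points is zero-dimensional. We need this fact in the following form.

\begin{lemma}\label{insep}
If $G/H$ is not zero-dimensional, then there is $a\in G\setminus H$ such that
\begin{equation}\label{a}
xa\in CH\quad\text{whenever $C\subset G$ is clopen and $x\in C$.}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that every point $p\ne\pi(e)$ of $G/H$ lies in a clopen set $C_p$ which does not contain $\pi(e)$. Let $B$ be an open neighbourhood of $\pi(e)$ with compact boundary. Finitely many of the sets $C_p$ cover $\partial B$; call their union $C'$. Then $B\setminus C'=\overline B\setminus C'$ is a clopen neighbourhood of $\pi(e)$ contained in $B$. Since $G/H$ is rim-compact and homogeneous, it would be zero-dimensional.

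Hence there is $a\in G\setminus H$ such that every clopen subset of $G/H$ containing $\pi(e)$ also contains $\pi(a)$. If $C\subset G$ is clopen and $x\in C$, then $\pi(x^{-1}C)$ is such a set by (F2). Therefore $a\in x^{-1}CH$.
\end{proof}

\section{Rim-compact groups and coset spaces}\label{s2}

\begin{theorem}\label{coset}
Let $H$ be a compact subgroup of a topological group $G$. If $G/H$ is rim-compact and not zero-dimensional, then $G$ is locally compact, and hence so is $G/H$.
\end{theorem}

Let us first describe the argument when $H=\{e\}$. An open set $U$ may come arbitrarily close to its complement far away from its boundary. This happens, for instance, to $U=(0,\sqrt2)\cap\Q$ in the group $\Q$. By Lemma~\ref{shell}, such behaviour creates non-empty clopen sets. So if $G$ is not zero-dimensional and $U$ is small, then a short step out of $U$ can only be made near the compact set $K=\partial U$.

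We use this twice. First, a fixed finite sequence of short steps takes every point of $U$ out of $U$. Hence $U$ lies close to finitely many translates of $K$, which makes $G$ locally precompact. Second, $K$ separates not only $G$ but also its completion. If $G$ were not complete, we could translate $K$ off $G$ and obtain a clopen set which Lemma~\ref{insep} forbids.

\begin{proof}
Fix $a\in G\setminus H$ satisfying \eqref{a}. The continuous map $(x,y,h)\mapsto x^{-1}yh$ takes the compact set $H\times H\times H$ into the open set $G\setminus\{a\}$. Hence there is an open set $\Omega\supset H$ such that
\begin{equation}\label{omega}
a\notin\Omega^{-1}\Omega H.
\end{equation}
In particular, $a\notin\Omega$. By \eqref{a} and \eqref{omega},
\begin{equation}\label{noclopen}
\text{$\Omega$ contains no non-empty clopen subset of $G$.}
\end{equation}

Choose a symmetric open neighbourhood $W$ of $e$ with $HW^2\subset\Omega$. By Lemma~\ref{nbhd} there is an open set $U$ with compact boundary such that $UH=U$ and $H\subset U\subset HW$. Then
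$$\overline U\subset UW\subset\Omega.$$
Let $K=\partial U$. Right translations by elements of $H$ preserve $U$, so $KH=K$.

\begin{claim}\label{uniform}
For every open set $O\supset K$ there is a symmetric open neighbourhood $V$ of $e$ such that
$$Ut\setminus U\subset O\qquad(t\in V).$$
\end{claim}

\begin{proof}[Proof of Claim~\ref{uniform}]
By Lemma~\ref{nbhd} there is an open set $N$ with compact boundary such that $K\subset N\subset O$. By Lemma~\ref{shell} there is a symmetric open neighbourhood $V\subset W$ of $e$ such that $(U\sd Ut)\setminus N$ is clopen for all $t\in V$. This set is contained in $UW\subset\Omega$, so it is empty by \eqref{noclopen}. Thus $Ut\setminus U\subset N\subset O$.
\end{proof}

\begin{claim}\label{precompact}
The neighbourhood $S=U\cap U^{-1}$ of $e$ is precompact.
\end{claim}

\begin{proof}[Proof of Claim~\ref{precompact}]
Let $V_0$ be an arbitrary symmetric open neighbourhood of $e$, and let $V$ be given by Claim~\ref{uniform} for $O=V_0K$. The subgroup $\Gamma=\bigcup_{n\ge1}V^n$ is open, hence clopen. Applying \eqref{a} with $C=\Gamma$ and $x=e$ gives $a\in\Gamma H$. So there are $h\in H$ and $t_1,\ldots,t_n\in V$ with
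$$ah=t_1t_2\cdots t_n.$$
Put $y_0=e$ and $y_i=t_1\cdots t_i$ for $1\le i\le n$.

Let $x\in U$. Then $xy_0\in U$, while $xy_n=xah\notin U$ by \eqref{omega}. Therefore there is an $i$ with $xy_{i-1}\in U$ and $xy_i\notin U$. For this $i$ we have
$$xy_i\in Ut_i\setminus U\subset V_0K.$$
The elements $y_1,\ldots,y_n$ do not depend on $x$, so
$$U\subset\bigcup_{i=1}^n V_0Ky_i^{-1}.$$
As $K$ is compact, $K\subset V_0F_0$ for some finite set $F_0$. Hence $S\subset U\subset V_0^2F$, where $F=F_0\{y_1^{-1},\ldots,y_n^{-1}\}$ is finite. Taking inverses we also get $S\subset F^{-1}V_0^2$. Every neighbourhood of $e$ contains a set of the form $V_0^2$, so $S$ is precompact.
\end{proof}

\begin{claim}\label{complete}
We have $G=\hG$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{complete}]
Let $P$ and $Q$ be the closures in $\hG$ of $U$ and of $G\setminus U$, respectively. Then $P\cup Q=\hG$, since $G$ is dense, and $PH=P$, since $UH=U$. We first show that
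\begin{equation}\label{PQ}
P\cap Q\subset K.
\end{equation}
Suppose that $z\in(P\cap Q)\setminus K$. As $K$ is compact, there are disjoint open sets $\widehat O\supset K$ and $M\ni z$ in $\hG$. Let $V$ be given by Claim~\ref{uniform} for $O=\widehat O\cap G$, and write $V=\widehat V\cap G$ with $\widehat V$ open in $\hG$. After shrinking $M$ we may assume that $M^{-1}M\subset\widehat V$. Since $z\in P\cap Q$, we can pick
$$x\in M\cap U\quad\text{and}\quad y\in M\cap(G\setminus U).$$
Then $t=x^{-1}y\in V$, and so $y\in Ut\setminus U\subset\widehat O$. This contradicts $y\in M$, and \eqref{PQ} follows.

Now assume that $G\ne\hG$. Then $\hG\setminus G$ contains a coset of the dense subgroup $G$, so it is dense in $\hG$. We have $e\notin Q$, because $Q\cap G=G\setminus U$. We also have $a\notin P$, because $P\cap G$ is the closure of $U$ in $G$, which lies in $\Omega$. Consequently there is $g\in\hG\setminus G$ so close to $e$ that
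\begin{equation}\label{g}
g^{-1}\notin Q\quad\text{and}\quad g^{-1}a\notin P.
\end{equation}

The sets $G\cap gP$ and $G\cap gQ$ are closed in $G$ and cover $G$. By \eqref{PQ} their intersection lies in $G\cap gK$, which is empty since $K\subset G$ and $g\notin G$. Therefore $C=G\cap gP$ is clopen in $G$. It satisfies $CH=C$, and \eqref{g} gives $e\in C$ and $a\notin C$. This contradicts \eqref{a}.
\end{proof}

By Claim~\ref{precompact}, Claim~\ref{complete} and (F3), the closure of $S$ is a compact neighbourhood of $e$ in $G$. So $G$ is locally compact. Since $\pi$ is continuous and open, $G/H$ is locally compact as well.
\end{proof}

The answer to Zambakhidze's question is a special case.

\begin{theorem}\label{main}
A Hausdorff topological group is rim-compact if and only if it is zero-dimensional or locally compact.
\end{theorem}

\begin{proof}
Clopen sets and sets with compact closure have compact boundary, which gives one implication. The other one is Theorem~\ref{coset} with $H=\{e\}$.
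\end{proof}

\section{Consequences and examples}\label{s3}

Arhangel'skii and van Mill proved in \cite{AvM} that a topological group is rim-compact if and only if it has a compactification with zero-dimensional (possibly empty) remainder. Combining this with Theorem~\ref{main} we can list all such groups.

\begin{cor}\label{remainder}
A topological group has a compactification with zero-dimensional remainder if and only if it is zero-dimensional or locally compact.\qed
\end{cor}

A space is \emph{rim-finite} if it has a base of open sets with finite boundary. Every subspace of a linearly ordered space is an example.

\begin{cor}\label{rimfinite}
A topological group is rim-finite if and only if it is zero-dimensional or has an open subgroup topologically isomorphic to $\R$ or $\R/\Z$.
\end{cor}

\begin{proof}
Groups of these kinds are clearly rim-finite. Conversely, let $G$ be rim-finite and not zero-dimensional. By Theorem~\ref{main} it is locally compact, and therefore it is not totally disconnected. Every locally compact group which is not totally disconnected admits a non-trivial continuous homomorphism $\gamma:\R\to G$, see \cite{MZ}. After rescaling, $\gamma(1)\ne e$.

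Choose an open neighbourhood $U$ of $e$ with finite boundary $K$ such that $\gamma(1)\notin U^{-1}U$. For $x\in U$, the connected set $x\gamma([0,1])$ meets both $U$ and its complement, so it meets $K$. Hence
$$U\subset K\gamma([-1,0]).$$
The right-hand side is a finite union of translates of a closed set, so $\gamma([-1,0])$ has non-empty interior. Thus $\gamma(\R)$ is an open subgroup, and in particular it is locally compact. A continuous homomorphism from a $\sigma$-compact locally compact group onto a locally compact group is open. So $\gamma(\R)$ is topologically isomorphic to $\R/\ker\gamma$, that is, to $\R$ or $\R/\Z$.
\end{proof}

The following examples, all built from classical spaces, show the limits of the results.

\begin{remark}
In Theorem~\ref{main} it is not enough that any two points can be separated by a compact set. F.~B.~Jones \cite{jones} constructed a discontinuous additive function $\R\to\R$ with connected graph. The graph is a proper dense subgroup of $\R^2$, so it is neither zero-dimensional nor locally compact. Yet any two of its points are separated by a single point, namely the point of the graph on a vertical line between them.
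\end{remark}

\begin{remark}
Compact boundaries cannot be replaced by $\sigma$-compact or precompact ones. In the group $\R\times\Q$, the sets $(r,s)\times((\alpha,\beta)\cap\Q)$ with $\alpha,\beta$ irrational form a base, and their boundaries are countable and precompact. This group is neither zero-dimensional nor locally compact.
\end{remark}

\begin{remark}
Theorem~\ref{coset} fails if $H$ is only assumed to be closed. Let $D$ be a countable dense subset of the sphere $S^2$ and let $X=S^2\setminus D$. This space is connected and not locally compact. It is rim-compact, since all but countably many circles with a given centre avoid $D$.

To see that $X$ is a coset space, let $G$ be the group of homeomorphisms of $S^2$ which map $D$ onto $D$, with the topology of uniform convergence. We use the classical back-and-forth fact that any two countable dense subsets of an open set $O\subset S^2$ can be mapped onto each other by a homeomorphism of $S^2$ which is the identity outside $O$ (cf.~\cite{bennett}). If $x,y\in X$ lie in an open disc $B$, take a homeomorphism $f$ which is the identity outside $B$ and satisfies $f(x)=y$. Applying the fact to $O=B\setminus\{y\}$ and the sets $f(D)\cap B$ and $D\cap B$, we correct $f$ to an element of $G$ with the same two properties. Hence all orbits of $G$ in $X$ are open, so the action is transitive, and the orbit map $G\to X$ is continuous and open. Therefore $X$ is homeomorphic to $G/H$, where $H$ is the stabiliser of a point.
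\end{remark}

\begin{thebibliography}{9}

\bibitem{AN} J.~M.~Aarts and T.~Nishiura, \emph{Dimension and Extensions}, North-Holland, Amsterdam, 1993.

\bibitem{AvM} A.~V.~Arhangel'skii and J.~van~Mill, Topological groups with a bc-base, \emph{Topology Appl.} \textbf{179} (2015), 5--12.

\bibitem{survey} A.~V.~Arhangel'skii and J.~van~Mill, Some aspects of dimension theory for topological groups, \emph{Indag. Math.} \textbf{29} (2018), 202--225.

\bibitem{AT} A.~V.~Arhangel'skii and M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press, Paris, 2008.

\bibitem{bennett} R.~Bennett, Countable dense homogeneous spaces, \emph{Fund. Math.} \textbf{74} (1972), 189--194.

\bibitem{jones} F.~B.~Jones, Connected and disconnected plane sets and the functional equation $f(x)+f(y)=f(x+y)$, \emph{Bull. Amer. Math. Soc.} \textbf{48} (1942), 115--120.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological Transformation Groups}, Interscience, New York, 1955.

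\end{thebibliography}

\end{document}
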